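# Localized superpositions of M-branes

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that non-parallel M-branes can be superposed without smearing. Take finitely many stacks of 2-branes on pairwise disjoint complex lines in $\mathbb C^5$, with arbitrary charges and directions. If the stacks are sufficiently far apart, there is an exact supersymmetric, asymptotically flat solution of $D=11$ supergravity in which each stack is fully localized and has its own $AdS_4\times S^7$ throat. This gives localized versions of $2\bot2$, $2\bot2\bot2$, $2\bot2\bot2\bot2$ and five orthogonal 2-branes, and of their rotations by $SU(5)$ angles. The same holds for 5-branes on disjoint complex lines in $\mathbb C^3\times\mathbb R$. The harmonic functions of the usual rule are replaced by one Hermitian matrix obeying a quadratic equation. We prove that this equation has a solution with the required sources.

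## 1. Introduction

The harmonic function rule of Tseytlin [1] (see also [2]) builds composite M-brane backgrounds by assigning one harmonic function to each constituent. These functions depend only on the directions transverse to *all* the branes, so each brane is smeared along the others. With four orthogonal 2-branes only two such directions remain and asymptotic flatness is lost. With five there are none. It was anticipated in [1] that there are also solutions in which each constituent has its own transverse space.

The rule was later extended to smeared branes at angles [3] and to partially localized branes (see [4] for a review). For two complex relative directions, full localization was reduced to a Monge–Ampère type equation in [5,6]. Gomberoff, Kastor, Marolf and Traschen [6] found that the expansion in the charges diverges at second order for intersecting 2-branes, in line with the delocalization found in [7]. Lunin [8] argued from a multipole expansion, valid away from the sources, that solutions exist nevertheless. Neither expansion controls the throats.

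With three or more complex directions the Kähler ansatz has to be abandoned. The resulting system of equations was derived in [9–12]. We know of no published proof that it has an asymptotically flat solution with non-parallel 2-branes that are all localized, even for two stacks.

Here we construct such solutions for separated branes. There is no restriction on the number of stacks or on their complex angles, and no spatial symmetry in the relative directions is assumed. The cases preserving 1/8 and 1/16 of supersymmetry are included.

Section 2 puts the field equations in a form that extends the rule of [1]. Section 3 states and proves the existence theorem. The main point is that the linearized equation is triangular in each throat, so that scalar maximum principles suffice. Section 4 describes the resulting backgrounds.

## 2. Matrix form of the harmonic function rule

Let $x=(z^i,y)\in\mathbb C^k\times\mathbb R^d$. Let $P^{i\bar j}(x)$ be a positive Hermitian $k\times k$ matrix with inverse $P_{i\bar j}$, and set
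$$\mathcal D=\det P^{i\bar j},\qquad \omega=\tfrac i2P_{i\bar j}\,dz^i\wedge d\bar z^j .$$
We shall impose
$$\partial_iP^{i\bar j}=0,\tag{2.1}$$
$$E(P)^{i\bar j}\equiv\big(P^{l\bar n}\partial_l\partial_{\bar n}+\tfrac14\nabla_y^2\big)P^{i\bar j}-\partial_lP^{i\bar n}\,\partial_{\bar n}P^{l\bar j}=0.\tag{2.2}$$
The matrix $E(P)$ is Hermitian.

For $d=0$, $E$ is the operator of Ustinovskiy's Hermitian curvature flow [13], written for the inverse metric. Its relation to the conformally balanced equations used below is due to Fei and Phong [14]. We give a direct derivation of what is needed.

### 2.1. 2-brane backgrounds

For $2k+d=10$, every solution of (2.1), (2.2) gives a supersymmetric solution of $D=11$ supergravity:
$$ds^2_{11}=\mathcal D^{1/3}\big[-\mathcal D^{-1}dt^2+P_{i\bar j}\,dz^id\bar z^j+dy^2\big],\qquad F=dt\wedge d\omega .\tag{2.3}$$

To see this we use the following result ([11]; in the form given in [12], Section 2). Suppose that a scalar $\phi$ and an $SU(5)$ structure $(J,\Omega)$ with metric $ds^2_{10}$ satisfy
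$$d(e^{4\phi}\Omega)=0,\qquad d(e^{6\phi}J^4)=0,\qquad d\big(e^{2\phi}*_{10}d(e^{2\phi}J)\big)=0 .$$
Then $ds^2_{11}=e^{4\phi/3}(-dt^2+ds^2_{10})$ and $F=dt\wedge d(e^{2\phi}J)$ solve all the field equations and preserve two supercharges.

Take first $k=5$, and put $e^{2\phi}=\mathcal D^{-1}$, $J=\mathcal D\omega$ and $\Omega=\mathcal D^2dz^1\wedge\dots\wedge dz^5$. The first condition holds identically. The other two become
$$d(\mathcal D\omega^4)=0,\qquad d(\mathcal D*_\omega d\omega)=0 .$$
The first of these says that $d\omega=\psi-\frac14d\log\mathcal D\wedge\omega$ with $\psi$ primitive. Let $I$ multiply $(p,q)$-forms by $i^{p-q}$. Weil's formula for the Hodge star gives
$$\mathcal D*_\omega d\omega=\mathcal D\,I\big(\tfrac12\psi\wedge\omega^2+\tfrac1{24}d\log\mathcal D\wedge\omega^3\big)=\tfrac i6(\partial-\bar\partial)(\mathcal D\omega^3).$$
The last condition is therefore $\partial\bar\partial(\mathcal D\omega^3)=0$.

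Up to constants, $\mathcal D\omega^4$ and $\mathcal D\omega^3$ are the contractions of the flat volume form with $P^{i\bar j}$ and with $P^{i\bar j}P^{l\bar n}-P^{i\bar n}P^{l\bar j}$. The two conditions are thus (2.1) and
$$\partial_l\partial_{\bar n}\big(P^{i\bar j}P^{l\bar n}-P^{i\bar n}P^{l\bar j}\big)=0 .$$
Given (2.1) and its conjugate, this is (2.2).

For $k<5$, choose an orthogonal complex structure on $\mathbb R^d$ and apply the above to $P\oplus1$. The fields (2.3) do not depend on this choice, but the two Killing spinors do. They are the real and imaginary parts of a fixed spinor tensored with the pure spinor of the chosen complex structure. The pure spinors of one chirality span a Weyl representation of $Spin(d)$, of complex dimension $2^{4-k}$. Hence (2.3) preserves at least $2^{5-k}$ supercharges for $k\le4$, and at least two for $k=5$.

### 2.2. 5-brane and $D=10$ backgrounds

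Let $2k+d=7$. Regard $P$ as a 2-brane solution independent of three further transverse coordinates $u$, and reduce on them. Since $F\wedge F=0$, the result solves the $D=8$ theory of [15] with vanishing axion. The electric–magnetic duality of that theory inverts the volume of the $u$-torus and maps Killing spinors to Killing spinors [15]. Lifting back gives
$$ds^2_{11}=\mathcal D^{2/3}\big[\mathcal D^{-1}(-dt^2+du^2)+P_{i\bar j}\,dz^id\bar z^j+dy^2\big],\qquad *F=\pm\,dt\wedge d^3u\wedge d\omega .\tag{2.4}$$
This describes 5-branes with a common 3-brane, as in [5,10].

Similarly, for $2k+d=11-p$ with $p=2,3,4$, reduction and T-duality give D$p$-brane backgrounds with string-frame metric and dilaton
$$ds^2_{10}=\mathcal D^{-1/2}dx^2_{1,p-2}+\mathcal D^{1/2}\big(P_{i\bar j}\,dz^id\bar z^j+dy^2\big),\qquad e^{\Phi}=\mathcal D^{(3-p)/4}.\tag{2.5}$$

### 2.3. Known solutions

If $P$ depends only on $y$, the equations say that it is a matrix of harmonic functions. The choice $P={\rm diag}(H_1,\dots,H_k)$ is the rule of [1]. Non-diagonal matrices describe smeared branes at angles, as in [3].

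A single localized stack along $z^1$ has $P={\rm diag}(H,1,\dots,1)$, with $H$ harmonic and independent of $z^1$. For $P={\rm diag}(H_1,H_2)$ one finds $E^{1\bar2}=-\partial_2H_1\,\partial_{\bar1}H_2$. This is the familiar obstruction to localizing both branes with a diagonal metric.

## 3. Existence of localized superpositions

### 3.1. The result

By a *line* we mean an affine complex line in $\mathbb C^k$ placed at a point of $\mathbb R^d$. Put
$$m=2k+d-4,\qquad \Delta=\partial_i\partial_{\bar i}+\tfrac14\nabla_y^2 .$$
Thus $m=6$ for 2-branes, $m=3$ for 5-branes and $m=7-p$ for D$p$-branes. For a line $L_A$ with unit direction $v_A$, let $\rho_A$ be the distance from it. Then
$$\Delta\rho_A^{-\beta}=-\tfrac14\beta(m-\beta)\rho_A^{-\beta-2}.\tag{3.1}$$
A single stack on $L_A$ is described by $P_A=1+Q_A\rho_A^{-m}v_A\bar v_A$, where $(v\bar v)^{i\bar j}=v^i\overline{v^j}$.

**Theorem.** *Let $m\ge3$. Let $L_A$ be finitely many pairwise disjoint lines, and let $Q_A=\lambda q_A$ with fixed $q_A>0$. For all sufficiently small $\lambda>0$, equations (2.1), (2.2) have a smooth positive solution $P$ on the complement $\mathcal M$ of the lines, with the following properties.*

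*(a) As $\rho_A\to0$, $P_A^{-1/2}PP_A^{-1/2}\to1$ uniformly along $L_A$. The convergence holds with all derivatives, measured in the metric $\rho_A^{-2}(P_A^{-1}+dy^2)$. Far along $L_A$, at bounded distance from it, $P$ approaches in the same relative sense the harmonic solution for the stacks parallel to $L_A$.*

*(b) At large distance $\rho$ from the nearest line, $\partial^s(P-1)=O(\rho^{-m-s})$ for every $s\ge0$.*

*(c) On compact subsets of $\mathcal M$, $P=1+\sum_AQ_A\rho_A^{-m}v_A\bar v_A+o(\lambda)$ as $\lambda\to0$.*

The equations are invariant under $P(x)\to P(x/R)$, which dilates the configuration and multiplies the charges by $R^m$. So the theorem applies to *any* given charges once the configuration is dilated sufficiently.

The proof follows the standard pattern of gluing constructions in weighted spaces. As with a gauge condition, we first solve the elliptic system (2.2) and then show that (2.1) follows. Below, $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means that this holds both ways. The positive constants $c,C$ are independent of $x$ and of small $\lambda$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

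### 3.2. Approximate solution

Group the lines into families $\alpha$ of parallel lines with direction $v_\alpha$, and set
$$\rho_\alpha=\min_{A\in\alpha}\rho_A,\qquad h_\alpha=\sum_{A\in\alpha}Q_A\rho_A^{-m}.$$
Lines of different families are disjoint and diverge linearly. Hence there is $c_0>0$ with $\rho_\alpha+\rho_{\alpha'}\ge2c_0\langle x\rangle$ for $\alpha\ne\alpha'$, and the sets $U_\alpha=\{\rho_\alpha<c_0\langle x\rangle\}$ are disjoint.

Let $U'_\alpha=\{\rho_\alpha\le\frac12c_0\langle x\rangle\}$. Choose cutoffs $0\le\chi_\alpha\le1$ supported in $U_\alpha$ and equal to 1 on $U'_\alpha$, with $|\partial^s\chi_\alpha|\lesssim\langle x\rangle^{-s}$. Define
$$P_0=1+\sum_\alpha\chi_\alpha h_\alpha\,v_\alpha\bar v_\alpha .$$
This solves the equations exactly on each $U'_\alpha$ and outside $\bigcup U_\alpha$. In between, $E(P_0)=O(\lambda\langle x\rangle^{-m-2})$, with the corresponding bounds on derivatives.

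On $U_\alpha$ we always use unitary coordinates with $z^1$ along $v_\alpha$. With $\kappa=\sum\chi_\alpha h_\alpha$, put
$$\mathcal L=P_0^{l\bar n}\partial_l\partial_{\bar n}+\tfrac14\nabla_y^2=\Delta+\kappa\,\partial_1\partial_{\bar1},\qquad |\partial f|^2=P_0^{l\bar n}\partial_lf\,\partial_{\bar n}f+\tfrac14|\nabla_yf|^2 .$$
Then
$$E(P_0+p)=E(P_0)+\mathcal Lp+\mathcal Kp+T(p,p),\tag{3.2}$$
where $\mathcal L$ acts on each component separately, and
$$T(p,p')^{i\bar j}=p^{l\bar n}\partial_l\partial_{\bar n}p'^{\,i\bar j}-\partial_lp^{i\bar n}\partial_{\bar n}p'^{\,l\bar j},$$
$$(\mathcal Kp)^{i\bar j}=\delta^i_1\delta^j_1\,p^{l\bar n}\partial_l\partial_{\bar n}\kappa-\delta^j_1\,\partial_1p^{i\bar n}\partial_{\bar n}\kappa-\delta^i_1\,\partial_l\kappa\,\partial_{\bar1}p^{l\bar j}.\tag{3.3}$$

In a throat $\mathcal K$ is as large as $\mathcal L$. However, $\partial_1\kappa=0$ on $U'_\alpha$. There a component of $\mathcal Kp$ involves only components of $p$ with *fewer* indices equal to 1. This is the triangular structure we shall use.

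### 3.3. Barriers

Let $\Phi_\beta=\sum_A\rho_A^{-\beta}$, and define a smooth distance function $r$ and a function $\sigma$ by
$$r^{-(m-1/2)}=\Phi_{m-1/2},\qquad \sigma=\langle x\rangle^2+\mu\lambda\,r^{2-m}.$$
The constant $0<\mu\le1$ is fixed below. We have $r\asymp\min\rho_A$, $r\le\rho_A$ and $r\lesssim\langle x\rangle$. On $U'_\alpha$, $\kappa\asymp\lambda r^{-m}$. Outside $\bigcup U'_\alpha$, $r\asymp\langle x\rangle$. The sets $\{\sigma\le{\rm const}\}$ are compact in $\mathcal M$, so $\sigma\to\infty$ both at infinity and down the throats.

Call $B>0$ a *barrier* if $\mathcal LB\le-cB/r^2$.

**Lemma 1.** *There are constants $\mu$ and $0<\gamma\le\theta\le\frac1{10}$ such that, for small $\lambda$, the functions*
$$r^{-1},\quad r^{-1-m/2},\quad \Phi_{m-\theta},\quad b=r^{-\theta}\sigma^{-3\theta},\quad r^{-m/2}b,\quad e=\Phi_{m-\theta}\,\sigma^{-\gamma}$$
*are barriers.*

*Proof.* Let $m-\frac12\le\beta<m$. On $U_\alpha$ the terms of $\Phi_\beta$ with $A\in\alpha$ do not depend on $z^1$, and the others have $\rho_A\gtrsim\langle x\rangle$. Hence
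$$|\kappa\,\partial_1\partial_{\bar1}\Phi_\beta|\lesssim\lambda r^{-m}\langle x\rangle^{-\beta-2}\lesssim\lambda r^{-\beta-2},$$
and in the same way $|\partial\Phi_\beta|\lesssim r^{-\beta-1}$. By (3.1), $\Phi_\beta$ is a barrier for small $\lambda$. Taking concave functions of $\Phi_{m-1/2}$, we find that $r^{-\beta}$ is a barrier for each $0<\beta\le m-\frac12$. This range contains $1$, $m/2$ and $1+m/2$. We also obtain
$$\mathcal L\log r\ge c/r^2,\qquad|\partial r|\lesssim1,\qquad|\mathcal Lr|\lesssim1/r .$$

Next write $\sigma=\langle x\rangle^2+w$ and $\tau=w/\sigma$. We have
$$\mathcal L\langle x\rangle^2\ge1+\kappa,\quad |\partial\langle x\rangle^2|^2\le(1+\kappa)|x|^2,\quad|\partial w|\lesssim w/r,\quad|\mathcal Lw|\lesssim w/r^2 .$$
Therefore, with constants independent of $\mu$,
$$\mathcal L\log\sigma\ \ge\ \frac{(1+\kappa)\tau}{\sigma}-\frac{C\tau}{r^2}-\frac{C\tau}{r}\Big(\frac{1+\kappa}{\sigma}\Big)^{1/2}\ \ge\ \frac{(1+\kappa)\tau}{2\sigma}-\frac{C'\tau}{r^2}.$$
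On $U'_\alpha$ we have $\kappa/\sigma\ge c\tau/(\mu r^2)$, so $r^2\mathcal L\log\sigma\ge c\tau^2/\mu-C'\tau\ge-C\mu$. Elsewhere $\tau\lesssim\mu\lambda$, and the same bound holds.

Fix $\mu$ so small that $\varphi=\log r+3\log\sigma$ satisfies $\mathcal L\varphi\ge c/r^2$. Since now $r^2(1+\kappa)\lesssim\sigma$, we also have $|\partial\log\sigma|\lesssim1/r$. Then
$$\mathcal Lb=b\,\big(-\theta\mathcal L\varphi+\theta^2|\partial\varphi|^2\big),$$
so $b$ is a barrier for small $\theta$.

Multiplying $r^{-m/2}$ by $b$ increases $r^2\mathcal LB/B$ by at most $C\theta$, so $r^{-m/2}b$ is a barrier for small $\theta$. Fix such a $\theta$. Multiplying $\Phi_{m-\theta}$ by $\sigma^{-\gamma}$ increases the same ratio by at most $C\gamma$, so $e$ is a barrier for small $\gamma$. ∎

Since $m\ge3$, we have $\sigma\gtrsim\lambda/r$. This gives
$$b\lesssim\lambda^{-\theta}\sigma^{-2\theta},\qquad r^{-m}b\lesssim\lambda^{-2\theta}e .\tag{3.4}$$

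Put $\Psi=1+\Phi_{m-\theta}$. We shall use the following **comparison principle**. If $B\ge0$, $|\mathcal Lf|\le-\mathcal LB$, and $f/\Psi\to0$ as $\sigma\to\infty$, then $|f|\le B$. Indeed, for real $\vartheta$ and $\epsilon>0$ the function ${\rm Re}(e^{i\vartheta}f)-B-\epsilon\Psi$ is a subsolution and is negative outside a compact set. By the maximum principle it is nowhere positive.

### 3.4. Weighted norms and the linear problem

Set $N=(1+\lambda r^{-m})^{1/2}$. On $U_\alpha$ let $N_1=N$ and $N_i=1$ for $i\ne1$. Outside $\bigcup U_\alpha$ let all $N_i=1$.

The *cell* at $x_*\in\mathcal M$ is the unit ball in the coordinates
$$\frac{z^i-z_*^i}{c_1rN_i},\qquad\frac{y-y_*}{c_1r},$$
where $r$ and $N_i$ are evaluated at $x_*$ and $c_1$ is a small fixed constant. In these coordinates $E$ keeps its form, up to a factor $(c_1r)^{-2}$, in terms of the normalized components
$$\hat P^{i\bar j}=P^{i\bar j}/(N_iN_j).$$

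On a cell, $r$, $N$ and $\sigma$ vary by bounded factors. This is because $\rho_\alpha$ does not depend on $z^1$ and $r^2N^2\lesssim\sigma$. The matrix $\hat P_0$ is uniformly positive, and each of its derivatives is uniformly bounded. Interior Schauder estimates [16] therefore hold on cells with uniform constants. A cell that is not contained in one of the $U'_\alpha$ has $r\asymp\langle x\rangle$, $N\asymp1$ and $\kappa=O(\lambda)$ throughout.

Define the weights
$$W_0=b,\qquad W_1=b+\lambda^{1/2-\theta}r^{-m/2}b,\qquad W_2=b+\lambda^{1-4\theta}e .$$
On $U_\alpha$ let $W_{ij}=W_s$, where $s$ is the number of the indices $i,j$ that equal 1. Elsewhere let $W_{ij}=b$. Outside $\bigcup U'_\alpha$ all three weights are comparable to $b\asymp\langle x\rangle^{-7\theta}$.

By (3.4), $W_0\le W_1\lesssim W_2$, and the normalized weights $\hat W_s=W_s/N^s$ satisfy
$$b\lesssim\hat W_s\lesssim\lambda^{-4\theta}\sigma^{-\gamma},\qquad\hat W_1\lesssim\lambda^{-\theta}b .\tag{3.5}$$
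Let $X$ and $Y$ be the Banach spaces of matrix functions with the norms
$$\|p\|_X=\sup_{x_*,i,j}\frac{\|p^{i\bar j}\|_{C^{2,1/2}({\rm cell})}}{W_{ij}(x_*)},\qquad \|f\|_Y=\sup_{x_*,i,j}\frac{r(x_*)^2\,\|f^{i\bar j}\|_{C^{0,1/2}({\rm cell})}}{W_{ij}(x_*)} .$$

**Lemma 2.** *The map $\mathcal L:X\to Y$ is invertible, and its inverse $G$ is bounded uniformly in $\lambda$.*

*Proof.* Define
$$B_\alpha^0=b,\qquad B^1_\alpha=Cb+\lambda^{1/2-\theta}\chi_\alpha r^{-m/2}b,\qquad B^2_\alpha=Cb+\lambda^{1-4\theta}\chi_\alpha e .$$
On $U_\alpha\setminus U'_\alpha$ the terms containing $\chi_\alpha$ contribute $O(b/r^2)$ to $\mathcal LB^s_\alpha$. For large $C$, Lemma 1 thus gives
$$-\mathcal LB_\alpha^s\gtrsim r^{-2}\big(b+1_{U_\alpha}W_s\big).$$
Moreover $B^s_\alpha\lesssim W_s$ on $U_\alpha$, and $B^s_\alpha\lesssim b$ outside $U_\alpha$.

Let $\|f\|_Y\le1$. Solve $\mathcal Lp=f$ with zero boundary values on an exhaustion of $\mathcal M$ by smooth relatively compact domains. Fix $\alpha$, and use its constant frame on all of $\mathcal M$. A component with $s$ indices equal to 1 satisfies
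$$|f^{i\bar j}|\lesssim r^{-2}\Big(b+1_{U_\alpha}W_s+\sum_{\alpha'\ne\alpha}1_{U_{\alpha'}}W_2\Big).$$
The maximum principle gives
$$|p^{i\bar j}|\lesssim B^s_\alpha+\sum_{\alpha'\ne\alpha}B^2_{\alpha'} .$$
The right-hand side is $\lesssim W_s$ on $U_\alpha$ and $\lesssim b$ outside $\bigcup U_\alpha$. Schauder estimates then give a limit $p$ with $\mathcal Lp=f$ and $\|p\|_X\lesssim1$.

Uniqueness follows from the comparison principle, since $W_s/\Psi\to0$ as $\sigma\to\infty$. ∎

### 3.5. Solution of the nonlinear equation

**Lemma 3.**
$$\|E(P_0)\|_Y\lesssim\lambda,\qquad\|\mathcal Kp\|_Y\lesssim\lambda^\theta\|p\|_X,\qquad\|T(p,p')\|_Y\lesssim\lambda^{-5\theta}\|p\|_X\|p'\|_X .$$

*Proof.* The first bound holds because $\langle x\rangle^{-m}\lesssim b$ on the support of $E(P_0)$.

For the others let $\|p\|_X,\|p'\|_X\le1$. We write pointwise bounds; the Hölder seminorms obey the same bounds by the product rule. On a cell, $\partial_1$ costs a factor $(rN)^{-1}$ and any other derivative costs $r^{-1}$.

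On cells not contained in any $U'_\alpha$, $\mathcal K$ has norm $O(\lambda)$. On $U'_\alpha$ we use (3.3). Components of $\mathcal Kp$ with no index equal to 1 vanish. Components with one such index are bounded by a constant times
$$\lambda r^{-m-1}\frac{b}{rN}\le\frac{\lambda^{1/2}r^{-m/2}b}{r^2}\le\lambda^\theta\frac{W_1}{r^2}.$$
By (3.4) and (3.5), the $1\bar1$ component is bounded by a constant times
$$\lambda r^{-m-2}\Big(b+\frac{W_1}N\Big)\lesssim\frac{\lambda^{1-\theta}r^{-m}b}{r^2}\lesssim\frac{\lambda^{1-3\theta}e}{r^2}\le\lambda^\theta\frac{W_2}{r^2}.$$

Finally, the normalized components of $T$ satisfy
$$r^2|\hat T^{i\bar j}|\lesssim\max_{l,n}\big(\hat W_{ln}\hat W_{ij}+\hat W_{in}\hat W_{lj}\big).$$
In each product one factor is $\lesssim\lambda^{-\theta}\hat W_{ij}$. This is clear for the first product. In the second:

- if $i\ne1$, then $\hat W_{in}\lesssim\lambda^{-\theta}b$;
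- if $j\ne1$, then $\hat W_{lj}\lesssim\lambda^{-\theta}b$;
- if $i=j=1$, then $\hat W_{1n}\lesssim\lambda^{-\theta}\hat W_2$.

The remaining factor is $\lesssim\lambda^{-4\theta}$ by (3.5). ∎

By (3.2), equation (2.2) for $P=P_0+p$ is the fixed point problem
$$p=-G\big[E(P_0)+\mathcal Kp+T(p,p)\big].$$
The right-hand side preserves Hermiticity. On the ball $\|p\|_X\le\lambda^{6\theta}$ it has norm $O(\lambda^{7\theta})$ and Lipschitz constant $O(\lambda^\theta)$. For small $\lambda$ there is therefore a unique fixed point in this ball, and it satisfies $\|p\|_X\lesssim\lambda$.

By (3.5), $\hat p=O(\lambda^{1-4\theta}\sigma^{-\gamma})$ in $C^{2,1/2}$ on cells. In particular $P$ is positive. The equation for $p$ has the scalar elliptic principal part
$$\mathcal L_P=P^{l\bar n}\partial_l\partial_{\bar n}+\tfrac14\nabla_y^2 ,$$
and its other terms contain at most first derivatives of $p$. Repeated Schauder estimates show that $P$ is smooth and that, for every $s$,
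$$\|\hat p\|_{C^s({\rm cell})}\le C_s\,\lambda^{1-4\theta}\sigma^{-\gamma}.\tag{3.6}$$

### 3.6. The constraint

It remains to prove (2.1). Put $V^{\bar j}=\partial_iP^{i\bar j}$ and take the divergence of (2.2). The terms $\partial_iP^{l\bar n}\partial_l\partial_{\bar n}P^{i\bar j}$ and $-\partial_lP^{i\bar n}\partial_i\partial_{\bar n}P^{l\bar j}$ cancel after relabelling. What is left is the homogeneous equation $\mathcal L_PV^{\bar j}=\partial_lV^{\bar n}\partial_{\bar n}P^{l\bar j}$, that is,
$$\mathcal LV^{\bar j}=\delta^j_1\,\partial_1V^{\bar n}\partial_{\bar n}\kappa+\big[\partial_lV^{\bar n}\partial_{\bar n}p^{l\bar j}-p^{l\bar n}\partial_l\partial_{\bar n}V^{\bar j}\big].\tag{3.7}$$

Give $V^{\bar j}$ the weight $\nu_j=r^{-1}$, except that $\nu_1=r^{-1}(1+\lambda^{1/2-\theta}r^{-m/2})$ on each $U_\alpha$. Let $\|V\|$ be the corresponding weighted $C^{2,1/2}$ norm. The divergence of $P_0$ vanishes on each $U'_\alpha$ and is $O(\lambda\langle x\rangle^{-m-1})$ elsewhere. With (3.6) this gives $V^{\bar j}=O(N_jr^{-1}\sigma^{-\gamma})$, together with derivatives on cells. Hence $\|V\|$ is finite, and $V/\Psi\to0$ as $\sigma\to\infty$.

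On $U'_\alpha$ the first term on the right of (3.7) involves only $n\ne1$. It is bounded by a constant times
$$\lambda r^{-m-1}\frac{\|V\|}{r^2N}\le\lambda^\theta\|V\|\frac{\nu_1}{r^2}.$$
Elsewhere it is $O(\lambda\|V\|\nu_j/r^2)$. Since $r^{-1}\lesssim\nu_j/N_j\lesssim\lambda^{-\theta}r^{-1}$, (3.6) bounds the bracket by $C\lambda^{1-5\theta}\|V\|\nu_j/r^2$. The same bounds hold for the Hölder seminorms.

Now repeat the estimate of Lemma 2, using the comparison principle with the functions $r^{-1}$ and $Cr^{-1}+\lambda^{1/2-\theta}\chi_\alpha r^{-1-m/2}$. The result is
$$\|V\|\lesssim(\lambda^\theta+\lambda^{1-5\theta})\,\|V\| .$$
For small $\lambda$ this forces $V=0$.

### 3.7. Asymptotics

Statement (a) follows from (3.6). Indeed, $\sigma\to\infty$ in both limits, and $P_0$ is the harmonic solution of the family $\alpha$ on $U'_\alpha$. As $\rho_A\to0$, the other members of that family become negligible relative to $Q_A\rho_A^{-m}$.

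For (b) and (c) set
$$\pi=P-1,\qquad\delta=\pi-\sum_AQ_A\rho_A^{-m}v_A\bar v_A .$$
Equation (2.2) gives $\Delta\delta=-T(\pi,\pi)$.

Consider the region $r\ge1$. There $\delta$ is bounded and tends to zero at infinity, and (3.6) gives $\partial^s\pi=O(r^{-a-s})$ with $a=2\gamma$. Whenever such a bound holds, $\Delta\delta=O(r^{-2a-2})$.

If $2a<m$, comparison with $C\Phi_{2a}$, using (3.1), gives $\pi=O(r^{-2a})$. Schauder estimates for (2.2) extend this to the derivatives. Lowering $a$ slightly if needed to avoid $2a=m$, we reach $m<2a<2m$ after finitely many steps. A last comparison with $C\Phi_m-C'\Phi_{2a}$, where $C\gg C'$, gives $\pi=O(r^{-m})$, and Schauder estimates again give the derivatives. This proves (b).

For (c), the bound $\|p\|_X\lesssim\lambda$ shows that $\delta/\lambda$ is locally bounded in $C^{2,1/2}$ and that $\Delta(\delta/\lambda)\to0$ as $\lambda\to0$. Any subsequential limit is harmonic on $\mathcal M$. It is bounded by $Cr^{-\theta}\langle x\rangle^{-6\theta}$, because all three weights tend pointwise to $r^{-\theta}\langle x\rangle^{-6\theta}$. Comparison with $\epsilon\Psi$, which is superharmonic for $\Delta$, shows that the limit is zero. This completes the proof of the theorem. ∎

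## 4. Localized 2-brane and 5-brane configurations

We first translate (a) into $D=11$ terms. On a cell, rescale $t$ (and $u$) by the same factor as $z^1$. The fields (2.3) and (2.4) then have the same expressions in terms of $\hat P$. The overall length scale is proportional to $rN^{1/3}$ for 2-branes and to $rN^{2/3}$ for 5-branes, and it tends to a nonzero constant down each throat.

By (a), the fields therefore converge there, with all derivatives, to those of a single stack, namely $AdS_4\times S^7$ or $AdS_7\times S^4$. In particular the curvature invariants are bounded. The flux through a small sphere linking $L_A$ does not depend on the radius, so it equals the flux of $P_A$. Each line thus carries exactly its prescribed charge, and there are no other sources. By (b), the space is flat at large distance from the branes, with the usual fall-off.

The theorem gives the following families. The last column is a lower bound on the fraction of supersymmetry preserved.

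| Branes | $(k,d)$ | Orthogonal example | Supersymmetry |
|---|---|---|---|
| 2-branes | $(2,6)$ | $2\bot2$ | 1/4 |
| 2-branes | $(3,4)$ | $2\bot2\bot2$ | 1/8 |
| 2-branes | $(4,2)$ | $2\bot2\bot2\bot2$ | 1/16 |
| 2-branes | $(5,0)$ | five 2-branes | 1/16 |
| 5-branes | $(2,3)$ | $5\bot5$ | 1/4 |
| 5-branes | $(3,1)$ | three 5-branes with a common 3-brane | 1/8 |

In each row the number of stacks and their directions in $\mathbb C^k$ are arbitrary. For $k=2$, non-parallel stacks must be separated in $y$. For $k\ge3$ they may all lie at the same $y$. For example, the lines
$$L_A=\{\,y=0,\ \ z^i=A\ \text{ for all } i\ne A\,\},\qquad A=1,\dots,k,$$
are mutually orthogonal and disjoint.

In the third, fourth and sixth rows, smearing leaves fewer than three transverse directions. The harmonic function rule then gives no asymptotically flat solution, whereas the localized solutions are asymptotically flat. Through (2.5) one also obtains localized D2, D3 and D4 configurations in $\mathbb C^4\times\mathbb R$, $\mathbb C^4$ and $\mathbb C^3\times\mathbb R$ respectively.

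## 5. Concluding remarks

For separated branes the rule of [1] survives localization in a precise sense. The metric keeps its form, with the product of the harmonic functions replaced by $\det P$. To leading order, $P$ is still the linear superposition of the constituents, now unsmeared. The nonlinear correction has small relative size everywhere, including arbitrarily deep in the throats.

The theorem requires separations that are large compared with the charge radii $Q_A^{1/m}$. It says nothing about branes that touch, which is where the divergence of [6] arises. It does not cover mixed configurations such as $2\bot5$, or three 5-branes that share only a string. We have also not studied the extension of the solutions through their horizons.
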